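\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remarkQuestion}[thm]{Remark and Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
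\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\divi}{div}

\title{Singularities of general links and the base ideal of a linkage class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The base ideal of a linkage class is the sum of all ideals in the class. We prove that every linkage class on a smooth complex variety becomes locally licci on a log resolution of its base ideal. There, for large $n$, the ideal of a general $n$th link is the product of the base ideal and the ideal of a locally licci scheme with rational singularities. Consequently the log canonical thresholds of successive general links stabilize at the minimum of the codimension and the threshold of the base ideal. Multiplier ideals and minimal log discrepancies are determined in the same way. We also decide exactly when generic linkage preserves the log canonical threshold, and we answer a question of Kim, Miller, and Niu on higher generic links in every codimension.
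\end{abstract}

\maketitle

\section{Introduction}
The log canonical threshold is one of the few measures of singularities known to behave monotonically under generic linkage. Let $A$ be a smooth quasi-projective variety over $\CC$, and let $X\subset A$ be a nonempty subscheme of pure codimension $c$ without embedded points. The $n$th \emph{generic link} $Y_n$ of $X$ is a subscheme of $A_n=A\times P_n$, where $P_n$ is an affine space of coefficients. Its fiber $X_n\subset A$ over a general point of $P_n$ is a \emph{general $n$th link} of $X$; see Section~\ref{sec:linkage}. For reduced $X$, Niu \cite{Niu14} proved
\begin{equation}\label{eq:Niu}
\lct(A,X)\le \lct(A_1,Y_1)\le \lct(A_2,Y_2)\le\cdots\le c,
\end{equation}
together with the same inequalities for the $X_n$.

Kim, Miller, and Niu \cite{KMN19} raised the problem of deciding when the first inequality is an equality, and showed that it is one for generic determinantal varieties. They also asked whether equality at the first step forces equality at all later steps. Pandey \cite{Pan24} found classes of ideals for which every term of \eqref{eq:Niu} equals $c$. Behind these questions is a more basic one: how far can singularities be improved by linkage, and what does a general member of a linkage class look like?

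We show that the answer is governed by a single ideal. The \emph{base ideal} of $X$ is
\[
\fb=\sum_{X'}I_{X'}\subset \cO_A,
\]
where $X'$ runs over the linkage class of $X$. It vanishes exactly at the points where $X$ is not licci, that is, not in the linkage class of a complete intersection. Our main result is a Bertini theorem in which $\fb$ plays the role of the base ideal of a linear system. The scheme $X$ need not be Cohen--Macaulay or reduced.

\begin{introthm}\label{main1}
There is an integer $n_0$, depending only on $X\subset A$, with the following property. Let $\pi\colon\tA\to A$ be any log resolution of $\fb$, write $\fb\cO_{\tA}=\cO_{\tA}(-F)$, and let $E$ be a reduced simple normal crossing divisor containing the support of $F$ and the exceptional locus. For $n\ge n_0$, a general $n$th link $X_n$ satisfies
\[
I_{X_n}\cO_{\tA}=\cO_{\tA}(-F)\cdot I_{\tX_n},
\]
where $\tX_n$ is the closure of $\pi^{-1}(X_n)\setminus E$. The scheme $\tX_n$ is locally licci, and the pair $(\tA,E+c\tX_n)$ is log canonical. Moreover $\tX_n$ meets the strata of $E$ properly, and $\tX_n$ and its intersections with these strata have rational singularities and are smooth in codimension three.
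\end{introthm}

Thus one resolution, which depends only on the linkage class, computes the singularities of all sufficiently distant general links.

\begin{introthm}\label{main2}
Let $n\ge n_0$ and let $X_n$ be a general $n$th link of $X$.
\begin{enumerate}[$(a)$]
\item If $X_n$ is nonempty, then $\lct(A,X_n)=\min\{c,\lct(A,\fb)\}$. This is the largest log canonical threshold of a nonempty member of the linkage class.
\item One has $\cJ(I_{X_n}^\lambda)=\cJ(\fb^\lambda)$ for $0\le\lambda<c$. For a proper closed set $W\subset A$ fixed in advance, one has $\mld(W;A,I_{X_n}^\lambda)=\mld(W;A,\fb^\lambda)$ for $0\le\lambda\le c$.
\item The linkage class contains an MJ-canonical scheme if and only if $\lct(A,\fb)>c$. In this case $X$ is Cohen--Macaulay.
\item If $X$ is locally licci, then its class contains a scheme with rational singularities that is smooth in codimension three. If $\dim X\le 3$, then the class contains a smooth scheme if and only if $X$ is locally licci.
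\end{enumerate}
\end{introthm}

The hypothesis in $(a)$ is automatic unless $X$ is in the class of a complete intersection. Part $(c)$ characterizes the linkage classes whose study was proposed at the end of \cite[Sec.~3]{Niu18}.

The total spaces $Y_n$ also see the special fibers, and they behave differently. Let $\fb_n$ be the sum of the ideals linked to $I_X$ in at most $n$ steps. The next theorem answers both parts of \cite[Question~4.5]{KMN19}.

\begin{introthm}\label{main3}
The generic links of $X$ have the following properties.
\begin{enumerate}[$(a)$]
\item $\lct(A_n,Y_n)=\lct(A,X)$ if and only if $\lct(A,X)=\min\{c,\lct(A,\fb_n)\}$.
\item If $X$ is a local complete intersection, then $\lct(A_1,Y_1)=\min\{c,\lct(A,X)+1\}$.
\item If $c\le 2$ and $\lct(A_1,Y_1)=\lct(A,X)$, then $\lct(A_n,Y_n)=\lct(A,X)$ for all $n$.
\item For every $c\ge3$ there is a variety $X$ with $\lct(A,X)=\lct(A_1,Y_1)<\lct(A_2,Y_2)$. There is also a variety for which the sequence \eqref{eq:Niu} is not eventually constant.
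\end{enumerate}
\end{introthm}

In Proposition~\ref{prop:rigid} we show in addition that \eqref{eq:Niu} is constant for every rigid Cohen--Macaulay scheme. This explains the theorem of \cite{KMN19} without a computation.

Several earlier results are close to ours. Huneke and Ulrich introduced iterated generic links, proved that in the Cohen--Macaulay case they specialize to all chains of links, and used them to detect the licci property \cite{HU85,HU87}. They also showed that licci algebras are smoothable in codimension three \cite{HU88}, which is the local counterpart of Theorem~\ref{main2}$(d)$. General links of local complete intersections are studied in \cite{PS74,CU02}, and global families of iterated links in \cite{Ben20}. Polini and Ulrich \cite{PU98} studied ideals that contain every ideal of their class, which is the case $I_X=\fb$. For perfect ideals of grade three, Guerrieri, Ni, and Weyman \cite{GNW24} used Kac--Moody representations to construct an ideal that is invariant under linkage and defines the non-licci locus.

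The idea of dividing the equations of a generic link by an exceptional divisor comes from \cite{Niu14,Niu18,KMN19}, where it is applied on a resolution of $X$. The difficulty there is that such a resolution need not factor the ideal of the link. We resolve $\fb$ instead. We show that a general chain of links eventually misses each point of $\tA$, and that from then on it is a chain of generic links of the unit ideal near that point.

\section{Preliminaries}

Rings are noetherian, and varieties are integral and defined over $\CC$. We fix an integer $c\ge1$ and an ample line bundle $H$ on $A$. When $A$ is affine, $H$ may be trivial. An ideal or a subscheme is \emph{unmixed} if all its associated points have codimension $c$. The unit ideal and the empty scheme count as unmixed. We use the same symbol for an ideal and for its extension to a polynomial ring.

\subsection{Linkage and generic linkage}\label{sec:linkage}

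\begin{definition}
A \emph{complete intersection} in a regular ring is an ideal generated by $c$ elements that has height $c$ or is the unit ideal. A complete intersection on $A$ is an ideal sheaf defined by $c$ sections of powers of $H$ whose zero scheme has codimension $c$ or is empty. If $I$ is unmixed and $V\subset I$ is a complete intersection, then $J=V:I$ is \emph{linked} to $I$ via $V$.
\end{definition}

In this situation $J$ is unmixed, $I=V:J$, and $I$ is Cohen--Macaulay if and only if $J$ is \cite{PS74}. The equivalence classes generated by links are the \emph{linkage classes}. The ideals linked in one step to the unit ideal are the complete intersections. We say that $X$ is \emph{licci at} $x$ if $I_{X,x}$ is in the class of the unit ideal of $\cO_{A,x}$, and \emph{locally licci} if this holds at every point.

Let $I$ be an unmixed ideal of a regular ring $R$, and put $S_0=R$ and $I_0=I$. Given $I_{i-1}\subset S_{i-1}$, choose a column $g$ of $\mu$ generators of $I_{i-1}$ and a $c\times\mu$ matrix $T_i$ of new variables, and set
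\[
S_i=S_{i-1}[T_i],\qquad V_i=(T_ig),\qquad I_i=V_i:I_{i-1}.
\]
The ideal $V_i$ is a complete intersection by \cite{Hoc73}. (Where $I_{i-1}$ is the unit ideal, the entries of $T_ig$ are part of a system of variables.) We call $(I_i,V_i)$ a \emph{tower of generic links} of $I$.

On $A$ we proceed in the same way, taking for $g$ global sections that generate $I_{i-1}\otimes H^{d}$ for some $d$ depending on $i$. Let $P_n$ be the affine space whose coordinates are the entries of $T_1,\dots,T_n$. Then $I_n$ defines $Y_n\subset A_n=A\times P_n$. Over an affine open set on which $H$ is trivial, this is the construction above. By generic flatness, a complete intersection remains one on a general fiber over $P_n$, and colon ideals commute with restriction to a general fiber. So the fibers $X=X_0,X_1,\dots,X_n$ over a general point of $P_n$ form a chain of links.

\begin{remark}\label{rmk:indep}
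Towers commute with flat base change of regular rings. They are also essentially independent of the chosen generators: for two towers of $I$ there are sets of variables $Z,Z'$ and an isomorphism of $R$-algebras $S_n[Z]\cong S_n'[Z']$ that carries $I_n$ to $I_n'$. For $n=1$ it suffices to compare $g$ with $(g,\sum_j r_jg_j)$, and the substitution $t_{ij}\mapsto t_{ij}+r_jt_{i,\mu+1}$ does this \cite[Prop.~2.4]{HU85}. The general case follows by induction on $n$.
\end{remark}

\subsection{Log canonical threshold}
We refer to \cite{KM98,Laz04} for background. For a prime divisor $G$ over a smooth variety $Q$, let $a_Q(G)$ be its log discrepancy, which is one plus its coefficient in the relative canonical divisor. For a divisorial valuation $v=q\ord_G$ we put $a_Q(v)=q\,a_Q(G)$, and for the trivial valuation we put $a_Q(v)=0$. We omit $Q$ when it is clear. For a nonzero ideal $\fa$,
\[
\lct(Q,\fa)=\min_G\frac{a(G)}{\ord_G\fa},
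\]
with value $\infty$ for the unit ideal. A nonempty subscheme of codimension $c$ has threshold at most $c$. A function $h$ lies in the multiplier ideal $\cJ(\fa^\lambda)$ if and only if $\ord_Gh+a(G)>\lambda\ord_G\fa$ for all $G$. The minimal log discrepancy $\mld(W;Q,\fa^\lambda)$ is the infimum of $a(G)-\lambda\ord_G\fa$ over the divisors centered in $W$, a negative value being read as $-\infty$. For a divisor $E$ and a subscheme $Z$, the pair $(Q,E+cZ)$ is \emph{log canonical} if $a(G)\ge\ord_GE+c\ord_GI_Z$ for all $G$.

A reduced unmixed subscheme $Z\subset Q$ is \emph{MJ-canonical} if $a(G)>c\ord_GI_Z$ for every $G$ centered in $\Sing Z$. By inversion of adjunction \cite{Ish13,dFD14}, this agrees with the intrinsic definition by Mather--Jacobian discrepancies. For such a $Z$ the pair $(Q,cZ)$ is log canonical, and $Z$ is normal with rational singularities \cite{dFD14,EIM16}.

\subsection{Cocycles and the base ideal}
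We need a description of links that can be carried along an arbitrary ring homomorphism. Let $S$ be a regular ring, and regard a sequence $g=(g_1,\dots,g_\mu)$ in $S$ as a linear form on $S^\mu$. A \emph{cocycle} for $g$ is an alternating $c$-form $\varphi$ on $S^\mu$ with $g\wedge\varphi=0$, that is,
\begin{equation}\label{eq:cocycle}
\sum_{j=0}^c(-1)^jg(u_j)\,\varphi(u_0,\dots,\widehat{u_j},\dots,u_c)=0\qquad\text{for all }u_0,\dots,u_c\in S^\mu.
\end{equation}
Cocycles represent the classes in the cohomology module $H^c(g)$ of the cohomological Koszul complex $K(g)$. For a $c\times\mu$ matrix $B$, let $\varphi(B)$ be the value of $\varphi$ on the rows of $B$. The next lemma is a form of the standard identification of a link with a canonical module.

\begin{lemma}\label{lem:cocycle}
Let $I=(g)$, and suppose that $V=(Bg)$ is a complete intersection. Then $\varphi\mapsto\varphi(B)$ induces an isomorphism $H^c(g)\cong(V:I)/V$.
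\end{lemma}

\begin{proof}
Put $w=Bg$. The rows of $B$ and the identity define a surjection $p\colon S^c\oplus S^\mu\to S^\mu$ with $g\circ p=(w,g)$. Splitting off the free module $\ker p$ shows that $K(w,g)$ is the tensor product of $K(g)$ and an exterior algebra with zero differential. Since $I\supset V$, we have $H^j(g)=0$ for $j<c$. Hence $p^*\colon H^c(g)\to H^c(w,g)$ is an isomorphism.

On the other hand $K(w,g)=K(w)\otimes K(g)$, and $K(w)\to(S/V)[-c]$ is a quasi-isomorphism. So evaluation on the basis of $S^c$ identifies $H^c(w,g)$ with $H^0(g;S/V)=(V:I)/V$. The composite map sends $\varphi$ to $\varphi(B)$.
\end{proof}

In particular, in a tower of generic links one has
\begin{equation}\label{eq:gens}
I_i=V_i+\bigl(\varphi(T_i)\bigr)_\varphi,
\end{equation}
where $\varphi$ runs over the cocycles, defined over $S_{i-1}$, for the chosen generators of $I_{i-1}$.

Let $\fb_n=\fb_n(I)\subset R$ be the ideal generated by the coefficients of the elements of $I_n$, viewed as polynomials in $T_1,\dots,T_n$. Proposition~\ref{prop:base} shows that this agrees with the definition in the introduction. Since $\fb_n$ is the smallest ideal with $I_n\subset\fb_nS_n$, Remark~\ref{rmk:indep} shows that it is independent of the tower and commutes with flat base change. It therefore defines an ideal sheaf $\fb_n(X)$ on $A$. As $V_n\subset I_n$, we have $I=\fb_0\subset\fb_1\subset\cdots$. The coefficients of $\varphi(T_i)$ with respect to $T_i$ are, up to sign, the values of $\varphi$ on basis vectors. Thus all values of the cocycles in \eqref{eq:gens} lie in $\fb_iS_{i-1}$, and $\fb_1$ is generated by $I$ and the values of its cocycles.

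\begin{lemma}\label{lem:transfer}
Let $(I_j,V_j)$ be a tower of generic links and let $i\ge2$. Let $\rho\colon S_i\to\tilde S$ be a homomorphism to a regular ring, and let $f\in\tilde S$ be a nonzerodivisor with $\rho(\fb_i)\subset f\tilde S$. For an ideal $J\subset\fb_iS_i$ put $\tilde J=f^{-1}\rho(J)\tilde S$. If $\tV_{i-1}$ and $\tV_i$ are complete intersections and $\tI_{i-2}=\tV_{i-1}:\tI_{i-1}$, then $\tI_i=\tV_i:\tI_{i-1}$.
\end{lemma}

\begin{proof}
Let $g$ be the chosen generators of $I_{i-1}$, and write $V_{i-1}=(Bg)$. Since $I_{i-2}=V_{i-1}:I_{i-1}$, Lemma~\ref{lem:cocycle} gives $I_{i-2}=V_{i-1}+(\varphi(B))_\varphi$, where $\varphi$ runs over the cocycles for $g$. The entries of $g$ and the values of each $\varphi$ lie in $\fb_iS_i$. So $\tilde g=\rho(g)/f$ and $\tilde\varphi=\rho(\varphi)/f$ are defined over $\tilde S$, and $\tilde\varphi$ is a cocycle for $\tilde g$ by \eqref{eq:cocycle}. We obtain
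\[
\tI_{i-2}=\tV_{i-1}+\bigl(\tilde\varphi(\rho B)\bigr)_\varphi,\qquad
\tI_i=\tV_i+\bigl(\tilde\varphi(\rho T_i)\bigr)_\varphi .
\]
By the hypothesis and Lemma~\ref{lem:cocycle}, the first equality says that the $\tilde\varphi$ generate $H^c(\tilde g)$. The same lemma, applied to the matrix $\rho T_i$, then identifies the right side of the second equality with $\tV_i:\tI_{i-1}$.
\end{proof}

For Cohen--Macaulay ideals, part $(a)$ below goes back to \cite[Sec.~2]{HU87}.

\begin{prop}\label{prop:base}\leavevmode
\begin{enumerate}[$(a)$]
\item Let $I=J_0,J_1,\dots,J_n$ be a chain of links in a regular ring $R$. There is an $R$-algebra map $\sigma\colon S_n\to R$ with $\sigma(I_i)=J_i$ for all $i$. In particular $J_n\subset\fb_n(I)$.
\item The ideal $\fb_n(X)$ is the sum of the ideals of the subschemes linked to $X$ in at most $n$ steps. Hence $\fb=\fb_n(X)$ for $n\gg0$, and $\fb$ commutes with flat base change.
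\item The zero set of $\fb$ is the set of points at which $X$ is not licci.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ Let $W_i$ be the complete intersection linking $J_{i-1}$ and $J_i$. Suppose that $\sigma$ has been defined on $S_{i-1}$. Since $W_i\subset J_{i-1}=\sigma(I_{i-1})$, we can choose $\sigma(T_i)$ so that $\sigma(V_i)=W_i$. Then $\sigma(I_i)=J_i$. For $i=1$ this follows from \eqref{eq:gens} and Lemma~\ref{lem:cocycle}, and for $i\ge2$ from Lemma~\ref{lem:transfer} with $f=1$.

$(b)$ Let $\fa$ be the sum in question. By $(a)$, $\fa\subset\fb_n$. A general fiber of $Y_n$ is linked to $X$ in $n$ steps. So a local section of $I_n$, viewed as a polynomial with coefficients in $\cO_A/\fa$, vanishes on a dense open subset of $P_n$. It is therefore zero, and $\fb_n\subset\fa$. The remaining assertions follow because $A$ is noetherian.

$(c)$ If $\fb_x=\cO_{A,x}$, then some member of the class misses $x$, so $X$ is licci at $x$. The converse is $(a)$ for $R=\cO_{A,x}$.
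\end{proof}

\subsection{Generic links of the unit ideal}\label{sec:unit}
Let $\Lambda_m\subset\CC^{N_m}$ be the subschemes defined by a tower of generic links of the unit ideal of the ring $\CC$. Thus $\Lambda_0$ is empty and $\Lambda_1$ is a linear subspace of codimension $c$. These schemes are our local models. Their properties are known.

\begin{prop}\label{prop:Lambda}
For $m\ge1$, $\Lambda_m$ is an MJ-canonical variety of codimension $c$, and it is smooth in codimension three.
\end{prop}

\begin{proof}
A generic link of a variety is a variety \cite[Prop.~2.6]{HU85}, and a generic link of an MJ-canonical variety is MJ-canonical \cite[Thm.~1.1]{Niu18}. We recall why $\Sing\Lambda_m$ has codimension at least $c+4$ in the ambient space; compare \cite{HU85,HU88}. Argue by induction on $m$. Over the complement of $\Lambda_m$, the scheme $\Lambda_{m+1}$ is smooth. The preimage of $\Sing\Lambda_m$ has codimension at least $c+4$. Near a smooth point of $\Lambda_m$, Remark~\ref{rmk:indep} lets us use $c$ local coordinates $x$ as generators. The generic link is then $(Tx,\det T)$ by \eqref{eq:gens}. It is smooth unless $x=0$ and $T$ has corank at least two, and this locus has codimension $c+4$.
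\end{proof}

\subsection{Summary of the proof of Theorem~\ref{main1}}
Every $I_n$ is contained in $\fb$, so on $\tA\times P_n$ we can divide it by an equation of $F$. The first few quotients may have the wrong codimension and need not be linked to one another. However, $Y_n$ has the same base ideal as $X$. This forces the common zero locus of the quotients to grow in codimension, until it misses a general fiber (Proposition~\ref{prop:escape}). At each point of such a fiber one of the quotients is the unit ideal. By Lemma~\ref{lem:transfer}, the later quotients are its generic links (Proposition~\ref{prop:tower}). They are thus locally products of a smooth variety with some $\Lambda_m$, and $E$ comes from the smooth factor.

\section{Extension of the log resolution of $(A,\fb)$ and comparison of links}\label{sec:ext}
Fix $\pi\colon\tA\to A$ and $F$ as in Theorem~\ref{main1}, and a tower of generic links of $X$. Put $\tA_n=\tA\times P_n$. Since $V_n\subset I_n\subset\fb\cO_{A_n}$, there are ideals $\tV_n\subset\tI_n$ on $\tA_n$ with
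\begin{equation}\label{eq:factor}
I_n\cO_{\tA_n}=\cO_{\tA_n}(-F)\cdot\tI_n,\qquad V_n\cO_{\tA_n}=\cO_{\tA_n}(-F)\cdot\tV_n .
\end{equation}
Let $\tY_n$ be the subscheme defined by $\tI_n$. Let $Z_n\subset\tA_n$ be the intersection of the preimages of $\tY_0,\dots,\tY_n$.

\begin{prop}\label{prop:escape}
There is an integer $n_0$, depending only on $X\subset A$, such that $Z_n$ does not dominate $P_n$ for $n\ge n_0$.
\end{prop}

\begin{proof}
On $A_n$ the schemes $X\times P_n$ and $Y_n$ are joined by the chain of links via $V_1,\dots,V_n$. They therefore have the same base ideal, which is $\fb\cO_{A_n}$ by Proposition~\ref{prop:base}$(b)$. By that proposition there is a least $m\ge1$ with $\fb_m(Y_n)=\fb\cO_{A_n}$. Put $\nu(n)=n+m$. This number does not involve $\pi$, and by Remark~\ref{rmk:indep} it does not depend on the tower.

The ideals $I_n,I_{n+1},\dots$ form a tower of generic links of $Y_n$. Hence the coefficients of $I_{\nu(n)}$ with respect to $T_{n+1},\dots,T_{\nu(n)}$ generate $\fb\cO_{A_n}$. By \eqref{eq:factor}, the coefficients of $\tI_{\nu(n)}$ generate the unit ideal on $\tA_n$. In other words, $\tY_{\nu(n)}$ contains no fiber of the projection $p\colon\tA_{\nu(n)}\to\tA_n$. The irreducible components of $p^{-1}(Z_n)$ are unions of such fibers, and $Z_{\nu(n)}\subset p^{-1}(Z_n)\cap\tY_{\nu(n)}$. It follows that
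\[
\codim Z_{\nu(n)}\ge\codim Z_n+1,
\]
where the empty set has infinite codimension. Let $n_0$ be obtained from $0$ by applying $\nu$ a total of $\dim A+1$ times. For $n\ge n_0$ we get $\codim Z_n>\dim A$, so $\dim Z_n<\dim P_n$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $\Omega=\Spec C$ be an affine open subset of $\tA_k\setminus\tY_k$. Assume that $F$ is principal on $\Omega$, and that $\Omega$ lies over an affine open subset of $A$ on which $H$ is trivial. Then, over $\Omega$, the ideals $\tI_k,\tI_{k+1},\dots$ form a tower of generic links of the unit ideal of $C$, with complete intersections $\tV_{k+1},\tV_{k+2},\dots$.
\end{prop}

\begin{proof}
Let $f$ be an equation of $F$, and let $\rho\colon S_i\to C[T_{k+1},\dots,T_i]$ be the natural map. We use tildes as in Lemma~\ref{lem:transfer}. If $g$ is the chosen generating sequence of $I_{i-1}$, then $\tilde g$ generates $\tI_{i-1}$ and $\tV_i=(T_i\tilde g)$. So $\tV_i$ is a complete intersection as soon as $\tI_{i-1}$ is unmixed. We show by induction on $i>k$ that $\tI_i=\tV_i:\tI_{i-1}$.

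Let $i=k+1$. Here $\tI_k$ is the unit ideal. By \eqref{eq:gens}, $\tI_{k+1}$ is generated by $\tV_{k+1}$ and elements $\tilde\varphi(T_{k+1})$, where the $\tilde\varphi$ are cocycles for $\tilde g$. By Lemma~\ref{lem:cocycle} these elements lie in $\tV_{k+1}:\tI_k=\tV_{k+1}$. Thus $\tI_{k+1}=\tV_{k+1}=\tV_{k+1}:\tI_k$.

Let $i\ge k+2$. By induction $\tI_{i-1}$ is a generic link of the unmixed ideal $\tI_{i-2}$ via $\tV_{i-1}$. Hence $\tI_{i-1}$ is unmixed, $\tV_i$ is a complete intersection, and $\tI_{i-2}=\tV_{i-1}:\tI_{i-1}$. Lemma~\ref{lem:transfer} gives $\tI_i=\tV_i:\tI_{i-1}$.
\end{proof}

The tower of Section~\ref{sec:unit}, extended from $\CC$ to $C$, is a second tower of generic links of the unit ideal of $C$. Remark~\ref{rmk:indep} therefore gives the following.

\begin{cor}\label{cor:product}
Let $n\ge k$, and let $\Omega_n\subset\tA_n$ be the preimage of $\Omega$. After multiplication by suitable affine spaces, the pairs
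\[
(\Omega_n,\ \tY_n\cap\Omega_n)\qquad\text{and}\qquad(\Omega\times\CC^{N_{n-k}},\ \Omega\times\Lambda_{n-k})
\]
become isomorphic over $\Omega$.\qed
\end{cor}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}
A \emph{stratum} of $E$ is an irreducible component of an intersection of components of $E$. We count $\tA$ itself as a stratum. We prove Theorem~\ref{main1} with ``MJ-canonical'' in place of ``rational singularities'', which is stronger.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $n\ge n_0$. By Proposition~\ref{prop:escape} there is a dense open set $U\subset P_n$ such that $\tA\times U$ misses $Z_n$. Each point of $\tA\times U$ maps to the complement of $\tY_k$ for some $k\le n$. So finitely many open sets $\Omega_n$ as in Corollary~\ref{cor:product} cover $\tA\times U$. We claim that the following hold over $U$.
\begin{enumerate}[(i)]
\item For every stratum $D$ of $E$, the scheme $\tY_n\cap(D\times P_n)$ is unmixed of codimension $c$ in $D\times P_n$, is MJ-canonical, and is smooth in codimension three.
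\item The pair $(\tA_n,\,E\times P_n+c\tY_n)$ is log canonical.
\end{enumerate}
Both properties are local and are unaffected by multiplication with an affine space. The isomorphism of Corollary~\ref{cor:product} is over $\Omega$, so it respects the preimages of $E$ and of its strata. We may thus replace $\tY_n$ by $\Omega\times\Lambda_{n-k}$, with $E$ pulled back from $\Omega$. Then (i) follows from Proposition~\ref{prop:Lambda}. For (ii), the product of $\Omega$ with a log resolution of the log canonical pair $(\CC^{N_{n-k}},c\Lambda_{n-k})$ is a log resolution on which all log discrepancies of the pair in (ii) are nonnegative.

Now let $t\in U$ be general, and let $\tX_n$ be the fiber of $\tY_n$ over $t$. Properties (i) and (ii) pass to this fiber by generic smoothness, applied to the smooth loci of the schemes in (i) and to the strata of log resolutions of these schemes, their singular loci, and $E\times P_n$. Restricting \eqref{eq:factor} gives $I_{X_n}\cO_{\tA}=\cO_{\tA}(-F)\cdot I_{\tX_n}$. By (i), $\tX_n$ is reduced and has no component in $E$. Hence it is the closure of $\pi^{-1}(X_n)\setminus E$.

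Finally, on each of the finitely many sets $\Omega_n$, the chain of links $\tI_k,\dots,\tI_n$ of Proposition~\ref{prop:tower} restricts to a chain of links on a general fiber. This chain starts at the unit ideal, so $\tX_n$ is locally licci.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $E=\sum E_j$. For $0\le\lambda\le c$ put $\alpha_j=a_A(E_j)-\lambda\ord_{E_j}\fb$. For any divisor $G$ over $A$ we have
\[
a_A(G)=a_{\tA}(G)+\sum_j\bigl(a_A(E_j)-1\bigr)\ord_GE_j .
\]
Theorem~\ref{main1} gives $a_{\tA}(G)\ge\sum_j\ord_GE_j+c\ord_GI_{\tX_n}$ and $\ord_GI_{X_n}=\ord_GF+\ord_GI_{\tX_n}$. Therefore
\begin{equation}\label{eq:key}
a_A(G)-\lambda\ord_GI_{X_n}\ \ge\ \sum_j\alpha_j\ord_GE_j+(c-\lambda)\ord_GI_{\tX_n}.
\end{equation}

$(a)$ For $\lambda=\min\{c,\lct(A,\fb)\}$ the right side of \eqref{eq:key} is nonnegative, so $\lct(A,X_n)\ge\lambda$. Every nonempty member $X'$ of the class has $I_{X'}\subset\fb$ and codimension $c$, so $\lct(A,X')\le\lambda$.

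$(b)$ Since $I_{X_n}\subset\fb$, we have $\cJ(I_{X_n}^\lambda)\subset\cJ(\fb^\lambda)$. Let $\lambda<c$ and let $h$ be a local section of $\cJ(\fb^\lambda)$, so that $\ord_{E_j}h+\alpha_j>0$ for all $j$. By \eqref{eq:key},
\[
\ord_Gh+a_A(G)-\lambda\ord_GI_{X_n}\ge\sum_j(\ord_{E_j}h+\alpha_j)\ord_GE_j+(c-\lambda)\ord_GI_{\tX_n}.
\]
The right side is positive if $\ord_GI_{X_n}>0$, and the left side is positive otherwise. Hence $h\in\cJ(I_{X_n}^\lambda)$.

For minimal log discrepancies the inequality $\le$ is clear, so we may assume that $\mld(W;A,\fb^\lambda)\ge0$. Choose $\pi$ and $E$ so that $\pi^{-1}(W)$ is a union of components of $E$. The pair $(A,\fb^\lambda)$ is log canonical near $W$, so $\alpha_j\ge0$ whenever $E_j$ meets $\pi^{-1}(W)$. A divisor $G$ centered in $W$ has $\ord_GE_j\ge1$ for some $E_j\subset\pi^{-1}(W)$. The right side of \eqref{eq:key} is then at least $\alpha_j\ge\mld(W;A,\fb^\lambda)$.

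In $(c)$ and $(d)$ we may assume that $X_n$ is nonempty. Otherwise $\fb=\cO_A$ and the class contains all complete intersections, among them nonempty smooth ones.

$(c)$ Suppose that $\lct(A,\fb)>c$. Then the zero set $\Sigma$ of $\fb$ has codimension greater than $c$. Choose $\pi$ to be an isomorphism outside $\Sigma$, with $E=\pi^{-1}(\Sigma)$. Outside $\Sigma$ the scheme $X_n$ agrees with $\tX_n$ and is MJ-canonical. Being unmixed, $X_n$ is reduced. For $\lambda=c$ all $\alpha_j$ are positive, so \eqref{eq:key} gives $a_A(G)>c\ord_GI_{X_n}$ for $G$ centered in $\Sigma$. Thus $X_n$ is MJ-canonical. In particular it is Cohen--Macaulay, and so is $X$.

Conversely, let $X'$ be an MJ-canonical member of the class. By Proposition~\ref{prop:base}$(c)$, $\Sigma\subset\Sing X'$. Every $G$ with $\ord_G\fb>0$ therefore satisfies $a_A(G)>c\ord_GI_{X'}\ge c\ord_G\fb$.

$(d)$ If $X$ is locally licci, then $\fb=\cO_A$, and Theorem~\ref{main1} applies with $\pi$ the identity and $E$ empty. If the class contains a smooth scheme, then $\fb=\cO_A$ by Proposition~\ref{prop:base}$(c)$, so $X$ is locally licci.
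\end{proof}

\section{Proof of Theorem~\ref{main3}}
Let $Q$ be a smooth affine variety and let $v$ be a divisorial valuation over $Q\times\CC^N$. Its restriction $v_0$ to $\CC(Q)$ is divisorial or trivial \cite[Lem.~4.1]{BHJ17}. The \emph{Gauss extension} $v_0^*$ assigns to a polynomial the least value of $v_0$ on its coefficients. It satisfies $a(v_0^*)=a(v_0)$.

Write $v_0=q\ord_D$, where $D$ is a smooth divisor on a smooth affine birational model $Q'\to Q$. We may shrink $Q'$ around the generic point of $D$. If $v_0$ is trivial, we take $D$ empty, $q=0$, and $Q'$ a dense affine open subset of $Q$. In both cases $v$ has a center on $Q'\times\CC^N$, and $a(v)=a(v_0)+a_{Q'\times\CC^N}(v)-q$. Hence, for a function $h$ on $Q'\times\CC^N$ and $\epsilon>0$,
\begin{equation}\label{eq:test}
(Q'\times\CC^N,\ D\times\CC^N+\epsilon\divi h)\text{ log canonical}\quad\Longrightarrow\quad a(v)\ge a(v_0)+\epsilon\,v(h).
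\end{equation}
Part $(a)$ of the next lemma is the valuative form of Niu's proof of \eqref{eq:Niu}.

\begin{lemma}\label{lem:val}\leavevmode
\begin{enumerate}[$(a)$]
\item Let $I=(g)$ be a nonzero ideal on $Q$, let $\CC^N$ be the space of $c\times\mu$ matrices $T$, and let $V=(Tg)$. Then $a(v)\ge a(v_0)+c\,(v(V)-v(I))$.
\item If $a(v)=a(v_0)$, then $v=v_0^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ After shrinking $Q'$ and reordering, $I\cO_{Q'}=(g_1)$. Then $V=g_1\cdot(u_1,\dots,u_c)$ with $u_i=t_{i1}+\sum_{j>1}t_{ij}g_j/g_1$. The $u_i$ are part of a system of variables over $Q'$. Apply \eqref{eq:test} with $h=u_1\cdots u_c$ and $\epsilon=1$.

$(b)$ Let $h$ be a polynomial of degree $\delta\ge1$ with coefficients in $\CC(Q)$. Divide it by a coefficient of least value and shrink $Q'$. Then its coefficients are regular on $Q'$ and one of them is $1$, and we must show that $v(h)=0$. On each fiber over $Q'$ the polynomial $h$ is nonzero. So $\divi h$ and its restriction to $D\times\CC^N$ have multiplicity at most $\delta$ everywhere. For $\epsilon<1/\delta$, both become klt after multiplication by $\epsilon$ \cite[Prop.~9.5.13]{Laz04}. By inversion of adjunction \cite[Thm.~5.50]{KM98}, the pair in \eqref{eq:test} is log canonical. Hence $v(h)=0$.
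\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}$(a)$--$(c)$]
Put $\lambda=\lct(A,X)$, so that $0<\lambda\le c$. Each computation with a valuation takes place over an affine open subset of $A$ that meets the image of its center and trivializes $H$.

$(a)$ Let $v$ be a divisorial valuation over $A_n$, with restriction $v_i$ to $A_i$. Put $m_i=v(I_i)$ and $w_i=v(V_i)$. Then $w_i\ge\max\{m_{i-1},m_i\}$, and Lemma~\ref{lem:val}$(a)$ gives
\begin{equation}\label{eq:mono}
a(v_i)-\lambda m_i\ \ge\ \bigl(a(v_{i-1})-\lambda m_{i-1}\bigr)+(c-\lambda)(w_i-m_{i-1})+\lambda(w_i-m_i).
\end{equation}
As $a(v_0)\ge\lambda m_0$, we get $a(v)\ge\lambda m_n$. This proves \eqref{eq:Niu} without assuming that $X$ is reduced. Since $I_n\subset\fb_n\cO_{A_n}$, we have
\[
\lambda\le\lct(A_n,Y_n)\le\min\{c,\lct(A,\fb_n)\},
\]
which gives one implication.

For the other, suppose that $\lct(A_n,Y_n)=\lambda$. We may assume $\lambda<c$. Choose $v$ with $a(v)=\lambda m_n>0$. Then \eqref{eq:mono} forces $a(v_0)=\lambda m_0$ and $m_{i-1}=w_i=m_i$ for all $i$. So $a(v)=a(v_0)$, and $v=v_0^*$ by Lemma~\ref{lem:val}$(b)$. Therefore $v_0(\fb_n)=v(I_n)=m_0$, and $\lct(A,\fb_n)\le\lambda$.

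$(b)$ Over the complement of $X$, the scheme $Y_1$ is smooth. Near a point of $X$ we may use $c$ generators $g$, by Remark~\ref{rmk:indep}. Then $I_1=(Tg,\det T)$. Let $v$ be a divisorial valuation, and let $Q'$ be as above. After an invertible linear change of $g$ and of the columns of $T$ over $Q'$, we may assume $g=(g_1,0,\dots,0)$. Put $m=v(g_1)$, $s=\min_iv(t_{i1})$, and $\delta=v(\det T)$. Then $v(I_1)=\min\{m+s,\delta\}$.

The homogeneous polynomial $h=t_{11}t_{21}\cdots t_{c-1,1}\det T$ has a squarefree initial term for a term order that selects the antidiagonal of $T$. By semicontinuity of the log canonical threshold \cite[Sec.~9.5.D]{Laz04}, the pair $(\CC^{c^2},\divi h)$ is log canonical. So is its product with $(Q',D)$. With $\lambda'=\min\{c,\lambda+1\}$, \eqref{eq:test} gives
\[
a(v)\ge\lambda m+(c-1)s+\delta\ge(\lambda'-1)(m+s)+\delta\ge\lambda'\,v(I_1).
\]
Thus $\lct(A_1,Y_1)\ge\lambda'$. For the reverse inequality let $D$ compute $\lambda$, and put $m=\ord_DI_X$. Let $v$ be the monomial valuation with weights $1$ and $m$ along the divisors $D\times\CC^{c^2}$ and $\divi(\det T)$, at the generic point of their intersection. Then $a(v)=\lambda m+m$ and $v(I_1)=m$. So $\lct(A_1,Y_1)\le\lambda+1$.

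$(c)$ There is nothing to prove if $\lambda=c$, and by $(b)$ this covers $c=1$. Let $c=2$ and $\lct(A_1,Y_1)=\lambda<2$. By induction it suffices to show that $\lct(A_2,Y_2)=\lambda$. The proof of $(a)$ gives a Gauss valuation $v$ over $A_1$ with
\[
v(I_0)=v(\fb_1)=v(I_1)=m>0,\qquad a(v)=\lambda m .
\]
By $(a)$ applied to $Y_1$, it is enough to show that $v(\fb_1(Y_1))\ge m$. That is, we must show that $v$ is at least $m$ on all values of the cocycles for a generating sequence of $I_1$.

Let $\tau_1,\tau_2$ be the rows of $T_1$. By \eqref{eq:gens}, $I_1$ is generated by $f_1=g(\tau_1)$, $f_2=g(\tau_2)$, and elements $f_j=\varphi_j(\tau_1,\tau_2)$ for $j\ge3$, where the $\varphi_j$ are cocycles for $g$. Let $\psi$ be a cocycle for $(f_j)$, and let $e_j$ be the basis vector corresponding to $f_j$. By Lemma~\ref{lem:cocycle}, $\psi(e_1,e_2)\in V_1:I_1=I_0$. Write $\psi(e_1,e_2)=g(u)$ with $u\in S_1^\mu$. For $j\ge3$, \eqref{eq:cocycle} gives
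\begin{align*}
f_j\,g(u)-f_1\,\psi(e_j,e_2)+f_2\,\psi(e_j,e_1)&=0,\\
g(u)\,f_j-f_1\,\varphi_j(u,\tau_2)+f_2\,\varphi_j(u,\tau_1)&=0.
\end{align*}
Since $(f_1,f_2)$ is a complete intersection, $\psi(e_j,e_1)\equiv\varphi_j(u,\tau_1)$ modulo $f_1$. So $\psi(e_1,e_j)\in\fb_1S_1$ for all $j$. Finally
\[
f_1\,\psi(e_i,e_j)=f_i\,\psi(e_1,e_j)-f_j\,\psi(e_1,e_i).
\]
The right side has value at least $2m$, and $v(f_1)=m$ because $v$ is a Gauss valuation. Hence $v(\psi(e_i,e_j))\ge m$.
\end{proof}

Part $(d)$ is proved by the next two examples. Both use the map $\theta_q\colon\CC^{3N}\to\CC^N$ given by $z_j=x_{j1}^q+x_{j2}^q+x_{j3}^q$. It is flat with geometrically integral fibers. So the preimage of a variety is a variety of the same codimension, and $\theta_q$ is compatible with generic links and with the ideals $\fb_n$.

\begin{example}[Equality need not persist]
Let $c\ge3$ and $N=c+4$. Let $X'\subset\CC^N$ be the variety of $2\times3$ matrices of rank at most one, placed in a linear subspace of codimension $c-2$. Choose linear coordinates so that $z_1+\dots+z_N$ vanishes on $X'$. The variety $X'$ is not a complete intersection at the origin, so $\fb_1(X')$ vanishes there by Proposition~\ref{prop:base}$(b)$. The $c-2$ linear equations and two of the minors link $X'$ to a linear space. Hence $\fb_2(X')$ is the unit ideal.

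Take $q>3N$, $A=\CC^{3N}$, and $X=\theta_q^{-1}(X')$. Let $\m$ be the ideal of the origin. Then
\[
\Bigl(\sum_{j,l}x_{jl}^q\Bigr)\subset I_X\subset\fb_1(X)\subset\m^q .
\]
The two outer ideals have log canonical threshold $3N/q<1$, and hence so do $I_X$ and $\fb_1(X)$. On the other hand $\fb_2(X)$ is the unit ideal. Theorem~\ref{main3}$(a)$ gives
\[
\lct(A,X)=\lct(A_1,Y_1)<\lct(A_2,Y_2).
\]
\end{example}

\begin{example}[The sequence need not stabilize]\label{xmp:infinite}
Let $c\ge3$, and put $\delta_i=(c-1)^{1-i}$, $d_0=0$, and $d_i=\delta_1+\dots+\delta_i$. In the tower of Section~\ref{sec:unit}, give the entries of $T_i$ the weight $\delta_i$. We claim that the ideal $I_i$ of $\Lambda_i$ can be generated by $\mu_i\le c(i+1)$ homogeneous elements of weight $d_i$, of which the first $c$ generate $V_i$ when $i\ge1$.

This is clear for $I_0=(1)$ and $I_1=V_1$. Assume it for $i-1$ and $i$, let $g$ be the generators of $I_i$, and let $B=(\mathrm{Id}\mid0)$. By Lemma~\ref{lem:cocycle}, each of the $\mu_{i-1}$ generators of $I_{i-1}=V_i:I_i$ is congruent modulo $V_i$ to $\varphi(B)$ for a cocycle $\varphi$ for $g$. Passing to a homogeneous component, we may assume that the values of $\varphi$ on basis vectors have weight $d_{i-1}$. These cocycles generate $H^c(g)$. So $I_{i+1}$ is generated by the $c$ entries of $T_{i+1}g$ and the $\mu_{i-1}$ elements $\varphi(T_{i+1})$. Their weights are $d_i+\delta_{i+1}$ and $d_{i-1}+c\delta_{i+1}$. Both equal $d_{i+1}$, because $\delta_i=(c-1)\delta_{i+1}$. This proves the claim.

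Fix $k\ge1$, and let $X=\theta_q^{-1}(\Lambda_k)\subset A=\CC^{3N_k}$. Then $Y_n$ is the preimage of $\Lambda_{k+n}$. Give $x_{jl}$ the weight of $z_j$ divided by $q$, and keep the weights of $T_{k+1},\dots,T_{k+n}$. The resulting monomial valuation has value $d_{k+n}\ge1$ on the ideal of $Y_n$. Its log discrepancy is the sum of the weights of the variables. If $s_k$ denotes the sum of the weights of the coordinates of $\CC^{N_k}$, we obtain
\[
\lct(A_n,Y_n)\le\frac{3s_k}{q}+c^2\sum_{i>k}i\,(c-1)^{1-i}\qquad\text{for all }n .
\]
The series converges since $c\ge3$. Choosing first $k$ and then $q$ large, we make the right side less than $1$.

The base ideal of $\Lambda_k$ is the unit ideal, and hence so is that of every $Y_n$. If \eqref{eq:Niu} were constant from the $n$th term on, Theorem~\ref{main3}$(a)$ applied to $Y_n$ would give $\lct(A_n,Y_n)=c$. So the sequence increases strictly infinitely often. This completes the proof of Theorem~\ref{main3}. It also shows that Theorem~\ref{main2}$(a)$ fails if general links are replaced by generic links.
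\end{example}

A scheme is \emph{locally rigid} if its sheaf $T^1$ of first order deformations is zero.

\begin{prop}\label{prop:rigid}
If $X$ is Cohen--Macaulay and locally rigid, then for all $n$
\[
\lct(A_n,Y_n)=\lct(A,X)=\min\{c,\lct(A,\fb)\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Niu} and Theorem~\ref{main3}$(a)$, it suffices to show that $\lct(A_n,Y_n)\le\lct(A,X)$ for even $n$. Let $x\in X$ be a closed point at which the threshold is attained. We may replace $A$ by a small affine neighborhood $\Spec R$ of $x$. Choose a link $J$ of $I=I_X$, and apply Proposition~\ref{prop:base}$(a)$ to the chain $I,J,I,\dots,I$ of length $n$. After translating the variables $T$ by $\sigma(T)$, the fiber of $Y_n$ over $0\in P_n$ is $X$. Since $Y_n$ is Cohen--Macaulay and this fiber has the expected dimension, $Y_n\to P_n$ is flat along it.

As $T^1=0$, this embedded deformation can be trivialized order by order. So an automorphism of $R[[T]]$ that is the identity modulo $(T)$ carries $I_n$ to $IR[[T]]$. The log canonical threshold at a point depends only on the completion \cite[Sec.~2]{dFM09}. Hence the threshold of $Y_n$ at $(x,0)$ equals $\lct(A,X)$.
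\end{proof}

Generic determinantal varieties are Cohen--Macaulay, and they are rigid unless they are hypersurfaces \cite[Sec.~15.C]{BV88}. The determinantal hypersurfaces have threshold $1=c$. So Proposition~\ref{prop:rigid} recovers the main theorem of \cite{KMN19}.

\begin{remarkQuestion}
Two questions about the base ideal remain open.
\begin{enumerate}[$(a)$]
\item For a perfect ideal of grade three, $\fb$ and the ideal $\mathrm{NL}(I)$ of \cite{GNW24} have the same zero set. Are they equal? If so, higher structure maps would compute the invariants in Theorem~\ref{main2}.
\item If $c=2$ and $\lct(A,\fb)>2$, then $X$ is Cohen--Macaulay by Theorem~\ref{main2}$(c)$, and hence locally licci \cite{PS74}. For $c=3$ the bound $\lct(A,\fb)>c$ is not enough: the variety of $2\times4$ matrices of rank at most one is MJ-canonical and is not licci at the origin \cite{HU87}. Is there a number $\kappa(c)$ such that $\lct(A,\fb)>\kappa(c)$ forces $X$ to be locally licci?
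\end{enumerate}
\end{remarkQuestion}

\end{document}
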